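\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbb B}
\newcommand{\D}{\mathbb D}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\begin{center}
\LARGE Universality of optimal chattering and strange attractors in optimal synthesis
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

We minimize the mean square deviation of a point in $\R^d$ whose acceleration is confined to a convex polyhedron. Optimal controls in this problem can switch infinitely often in finite time, and modulo the scale symmetry they are described by a Poincar\'e map. We prove that for $d\ge5$ this map is universal. Every orientation preserving embedding of a ball of dimension $2d-6$ into its interior can be approximated by it with any number of derivatives, the four remaining directions being contracted. The optimal trajectories in question fill an open set of states, and the polyhedra form an open set. In particular, the optimal synthesis can have a hyperbolic strange attractor. In the second part we show that the attractor survives, and that its trajectories remain globally optimal, in an open set of nonlinear mechanical problems. For almost all initial states in an open set the switching times then have the statistics of a Bernoulli process of positive entropy. No computer calculations are used.

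\tableofcontents

\section{Introduction}

If the control enters a problem affinely and ranges over a polyhedron, the Pontryagin Maximum Principle \cite{PBGM} leads to a Hamiltonian system with discontinuous right-hand side. On a {\it bang-bang} trajectory the control jumps between vertices of the polyhedron. Fuller \cite{Fuller} found that on an optimal trajectory these {\it switchings} can accumulate in finite time. This is called {\it chattering}. Kupka \cite{Kupka} and Zelikin and Borisov \cite{ZB} showed that chattering is stable under perturbations of the Hamiltonian. In their setting it is asymptotically self-similar: the ratios of the lengths of consecutive arcs approach a periodic sequence.

Zelikin, Lokutsievskiy and Hildebrand \cite{ZLH} discovered that chattering can be chaotic. They took the two-dimensional Fuller problem with control in an equilateral triangle, whose study was begun in \cite{ZMH}, and found a horseshoe in its optimal synthesis modulo scaling. They also proved that the horseshoe reappears in general piecewise smooth Hamiltonian systems near certain junctions of three smoothness domains.

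Their work leaves three questions. The first is whether this chaos can be observed. The chaotic trajectories of \cite{ZLH} form a set of dimension less than $3.41$ in a four-dimensional state space, and almost every trajectory there ends in ordinary self-similar chattering (see also the discussion in \cite[\S11.4]{HV}). The second is whether chaos is typical for {\it optimal} trajectories. The persistence theorems of \cite{ZLH} concern solutions of the Hamiltonian system, and outside convex problems such solutions need not be optimal. The third is which dynamical systems, besides the horseshoe, an optimal synthesis of this kind can contain.

We answer these questions for controls of dimension $d\ge5$. The functional and the dynamics are those of \cite{ZLH}, and only the polyhedron is varied. Up to an arbitrarily small error, every dynamical system on a ball occurs, and it governs an open set of initial states (Theorem \ref{thm:univ}). Hence every hyperbolic attractor occurs exactly, up to topological conjugacy. Such an attractor persists for the optimal trajectories of all nonlinear mechanical problems with the same principal part, and it determines the statistics of the switching times for almost every initial state in an open set (Theorem \ref{thm:mech}). The order in which the vertices are visited can also be chaotic for almost every state in an open set (Theorem \ref{thm:words}).

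The starting point is the logarithmic spiral of the Fuller problem with control in a disc \cite{ZB,CM}; spirals with several frequencies appear in \cite{ZLH12}. We lift the spiral to a curve that closes only after many revolutions, and replace its control by a piecewise constant one. The main new device is the insertion of vertices which the control visits for a very short time. Each of them acts on nearby trajectories as a nonlinear impulse. We use these impulses to make the spiral attracting in some directions and to prescribe the dynamics in all the others.

Realization theorems of this type are known for discounted optimal growth models, where the utility function is at one's disposal \cite{BM}, for parabolic equations \cite{Polacik}, and for iterates of maps close to the identity \cite{Turaev}. The approximation of diffeomorphisms by flows that generate a large Lie algebra is borrowed from \cite{AL,AC}. The blowup in Section \ref{sec:mech} follows \cite{ZB,ZLH}, and the optimality proof there is a multiscale version of the quadratic growth estimate for bang-bang controls \cite{Felg}.

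The first part of the paper, Sections \ref{sec:model}--\ref{sec:limit}, treats the model problem. The second part, Sections \ref{sec:mech} and \ref{sec:words}, is devoted to nonlinear problems and to the statistics of the switchings.

\section{The model problem and the theorem on universality}\label{sec:model}

\subsection{Formulation of the model problem}

Let $\Omega=\conv\{v_1,\dots,v_n\}\subset\R^d$ and $0\in\Int\Omega$. A set of polyhedra is called {\it open} if it is given by an open set of tuples $(v_1,\dots,v_n)$. Consider the problem
\begin{equation}\label{model}
J=\frac12\int_0^\infty|x|^2\,dt\to\inf,\qquad \ddot x=u\in\Omega,\qquad x(0)=x_0,\ \ \dot x(0)=y_0 .
\end{equation}
The Maximum Principle gives the following system on the space $\mathcal M=\R^{4d}$ of points $Z=(x,y,\phi,\psi)$:
\begin{equation}\label{pmp}
\dot\psi=-\phi,\quad\dot\phi=x,\quad\dot x=y,\quad\dot y=u,\qquad\ip\psi u\to\max_{u\in\Omega}.
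\end{equation}
We call $(x,y)$ the {\it state}. The scalings $g(\lambda)Z=(\lambda^2x,\lambda y,\lambda^3\phi,\lambda^4\psi)$, $\lambda>0$, take trajectories to trajectories and multiply time by $\lambda$.

\begin{lemma}\label{lm:convex}
A trajectory of \eqref{pmp} which reaches $0\in\mathcal M$ at a finite time $T$, continued by zero, gives the unique solution of \eqref{model}. Two such trajectories with the same initial state coincide.
\end{lemma}

\begin{proof}
For a competitor $\tilde x$, two integrations by parts give
\[
J(\tilde x)-J(x)=\frac12\int_0^\infty|\tilde x-x|^2dt+\int_0^T\ip\psi{u-\tilde u}\,dt ,
\]
and both terms are nonnegative. The functions $\phi,\psi$ are recovered from $x$ by integrating backwards from zero.
\end{proof}

\begin{defn}
A trajectory is {\it regular} on a compact time interval if the maximum of $\ip\psi{v_i}$ is attained at a single point $v_i$ at all but finitely many times, and at each exceptional time it is attained at exactly two points $v_i,v_j$, with $\ip{\dot\psi}{v_i-v_j}\ne0$.
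\end{defn}

Suppose that there is no switching at the ends of the interval. Then regularity is preserved under small changes of the initial point and of the $v_i$, and the end point depends analytically on them.

\subsection{Cycles and the Poincar\'e map}\label{sec:poincare}

System \eqref{pmp} says that $\psi^{(4)}=-u$. Put $t=-e^{-\tau}$ and $\psi=e^{-4\tau}\Psi(\tau)$, and denote $d/d\tau$ by $D$ or by a prime. The system becomes
\begin{equation}\label{log}
P(D)\Psi=-u,\qquad\ip\Psi u\to\max,\qquad P(\nu)=(\nu-1)(\nu-2)(\nu-3)(\nu-4).
\end{equation}
We identify $\mathcal M$ linearly with the space of $3$-jets of $\Psi$ at $\tau=0$.

A {\it cycle} is a nonconstant regular periodic solution $\Psi_*$ of \eqref{log} without a switching at $\tau=0$. Let $\Lambda$ be its period and $Z_*$ its jet at $0$. The map $\mathcal T$ which takes a jet at $\tau=0$ to the jet at $\tau=\Lambda$ is the shift along \eqref{pmp} by the time $1-e^{-\Lambda}$, followed by $g(e^\Lambda)$.

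Near $Z_*$ the flow of \eqref{pmp} and the scalings sweep out two-dimensional surfaces. Their tangent plane $E$ at $Z_*$ is spanned by the jets of
\begin{equation}\label{trivial}
\Psi_*'\qquad\text{and}\qquad e^\tau(\Psi_*'-4\Psi_*).
\end{equation}
Let $E'$ be a complement of $E$, and let $\pi$ be the local projection along these surfaces onto the section $\mathcal S=Z_*+E'$. The {\it Poincar\'e map} is $\Phi=\pi\circ\mathcal T$. Thus the trajectory from $Z\in\mathcal S$ passes through $g(\lambda(Z))\Phi(Z)$, where $\lambda(Z)$ is close to $e^{-\Lambda}$. We call this passage a {\it return}. The same section and the same definition will be used for nearby polyhedra.

\subsection{Statement of the theorem on universality}

Let $\B\subset\R^{2d-6}$ and $\D\subset\R^4$ be closed unit balls. The product $\B\times\D$ has dimension $2d-2$, which is the dimension of the state space modulo the flow and the scalings.

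\begin{thm}\label{thm:univ}
Let $d\ge5$, $r\ge2$ and $\varepsilon>0$, and let $F:\B\to\Int\B$ be a smooth orientation preserving embedding. There is a nonempty open set $\mathcal O$ of polyhedra in $\R^d$, containing the origin in their interiors, such that for each $\Omega\in\mathcal O$ there is a $C^r$ embedding $\iota:\B\times\D\to\mathcal M$ with the following properties.
\begin{enumerate}[(I)]
\item The trajectory $Z(t,z)$ of \eqref{pmp} from $\iota(z)$ is bang-bang and reaches the origin in finite time, after infinitely many switchings. It gives the unique solution of \eqref{model}.
\item After a fixed number $M$ of switchings it passes through $g(\lambda(z))\iota(\Phi(z))$, where $0<\lambda(z)<\frac12$. The map $\Phi$ is an embedding of $\B\times\D$ into its interior, and it is $\varepsilon$-close in the $C^r$ norm to
\[
(\xi,\eta)\mapsto(F(\xi),0).
\]
\item For small $t_0>0$, the states of the points $g(\mu)Z(t,z)$ with $\mu>0$, $0<t<t_0$ and $z\in\Int(\B\times\D)$ form an open subset of $\R^{2d}$.
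\end{enumerate}
\end{thm}

\section{Construction of the polyhedra}\label{sec:construction}

\subsection{The limit system}

Write $\R^d=\C\times\R\times\R^m$, where $m=d-3\ge2$. Put $\alpha_0=\sqrt5$ and
\[
\Psi^0(\tau)=(e^{i\alpha_0\tau},1,0),\qquad \mathbf e(\tau)=(ie^{i\alpha_0\tau},0,0),\qquad \mathbf n(\tau)=(e^{i\alpha_0\tau},-1,0).
\]
Fix an integer $q$ and let $\Lambda=2\pi q/\alpha_0$. A {\it limit system} is the equation
\begin{equation}\label{limit}
P(D)Y=-126\,\ip{\mathbf e}Y\,\mathbf e,\qquad 0\le\tau\le\Lambda,
\end{equation}
with {\it impulses} at finitely many distinct times $\tau_i\in(0,\Lambda)$. At $\tau_i$ the functions $Y,Y',Y''$ are continuous, and $Y'''$ jumps by
\begin{equation}\label{impulse}
-C_i\,\ell_i\sqrt{\gamma_i+\ip{\ell_i}{Y(\tau_i)}},\qquad \ell_i=c_i\mathbf n(\tau_i)+(0,0,b_i).
\end{equation}
The parameters $C_i>0$, $\gamma_i\in\R$, $c_i\ge0$ and $b_i\in\R^m$ are arbitrary.

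Let $E^0$ be the plane \eqref{trivial} for $\Psi^0$. It lies in the space $\R^{12}$ of jets of the first three real coordinates. Fix a complement $E_1'$ of $E^0$ in this space, and put $E'=E_1'\times\R^{4m}$. The {\it Poincar\'e map} $G$ of the limit system takes a jet in $E'$ at $\tau=0$ to the projection onto $E'$, along $E^0$, of the jet at $\tau=\Lambda$. It is defined on the open set where all radicands in \eqref{impulse} are positive.

\begin{prop}\label{prop:real}
Let $q$ exceed a certain absolute constant. Let $G$ be the Poincar\'e map of a limit system, and let $\mathcal K$ be a compact subset of its domain. For any $r$ and $\varepsilon>0$ there are a polyhedron $\Omega$ with $0\in\Int\Omega$, a point $Z_*$ and a number $\sigma>0$ with the following properties. The trajectories from $Z_*+\sigma^2\mathcal K$ are regular until their return to the section $Z_*+E'$, they all use the same sequence of vertices, and $\lambda<\frac12$ on them. The map
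\[
Y\mapsto\sigma^{-2}\bigl(\Phi(Z_*+\sigma^2Y)-Z_*\bigr)
\]
is $\varepsilon$-close to $G$ in $C^r(\mathcal K)$. The same holds for all nearby polyhedra.
\end{prop}

The proof consists of three lemmas.

\subsection{A long spiral}

For real $\omega$ we have $-P(i\omega)=p(\omega)-i\tilde p(\omega)$, where
\[
p(\omega)=-\omega^4+35\omega^2-24,\qquad\tilde p(\omega)=10\omega(\omega^2-5).
\]
In particular $p(\alpha_0)=126$, $\tilde p(\alpha_0)=0$ and $\tilde p'(\alpha_0)=100$. Regard the first two coordinates of $\R^m$ as a complex line. For $\alpha$ near $\alpha_0$, $\beta=\alpha(1+1/q)$ and small $\delta>0$ put
\[
\Psi^\delta(\tau)=(e^{i\alpha\tau},1,\delta e^{i\beta\tau}),\qquad u^\delta=-P(D)\Psi^\delta .
\]
These curves have period $2\pi q/\alpha$. The small third component distinguishes the $q$ revolutions from each other. Consider the function
\begin{align*}
\Gamma(s)&=\ip{u^\delta(0)-u^\delta(s)}{\Psi^\delta(0)}\\
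&=p(\alpha)(1-\cos\alpha s)-\tilde p(\alpha)\sin\alpha s+\delta^2\bigl[p(\beta)(1-\cos\beta s)-\tilde p(\beta)\sin\beta s\bigr].
\end{align*}

\begin{lemma}\label{lm:spiral}
Let $q$ be large and then $\delta$ small. The equation $\Gamma'(0)=0$ has a simple root $\alpha=\alpha_0+O(\delta^2)$. For this root, $\Gamma(s)>0$ unless $s$ is a multiple of the period. Moreover
\[
\Gamma''(0)=\ip{(u^\delta)'}{(\Psi^\delta)'}>0,\qquad\ip{u^\delta}{\Psi^\delta}>100 .
\]
\end{lemma}

\begin{proof}
The equation is $\alpha\tilde p(\alpha)+\delta^2\beta\tilde p(\beta)=0$, so the root is given by the implicit function theorem. As $\delta\to0$, we have $\Gamma''(0)\to630$ and $\ip{u^\delta}{\Psi^\delta}\to126-24$.

Write $\alpha s=2\pi j+\Delta$ with $|\Delta|\le\pi$. Since $\tilde p(\alpha)=O(\delta^2)$,
\[
\Gamma(s)\ge c\Delta^2-C\delta^2|\Delta|+\delta^2f_j,\qquad
f_j=2\sin\tfrac{\pi j}q\Bigl(p(\beta)\sin\tfrac{\pi j}q-\tilde p(\beta)\cos\tfrac{\pi j}q\Bigr).
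\]
For $\delta=0$ and $q\to\infty$ we have
\[
q\,p(\beta)\sin\tfrac\pi q\to126\pi,\qquad q\,\tilde p(\beta)\to100\sqrt5<126\pi .
\]
Hence, for a fixed large $q$ and $0<j<q$, the numbers $f_j$ are positive and bounded away from zero as $\delta\to0$. For these $j$ we get $\Gamma\ge\delta^2f_j-O(\delta^4)>0$. For $j=0$ and $|\Delta|\le1$ we use $\Gamma(0)=\Gamma'(0)=0$ and $\Gamma''>0$. For $j=0$ and $|\Delta|\ge1$ the term $c\Delta^2$ dominates.
\end{proof}

\subsection{Passage to a polygon}

Let $h=2\pi q/(\alpha N)$ and $u_j=u^\delta(jh)$. Let $\Psi_N$ be the periodic solution of $P(D)\Psi=-u$, where $u=u_j$ for $|\tau-jh|<h/2$. Since $P$ has no imaginary roots, $\Psi_N$ exists and is unique, and $\Psi_N-\Psi^\delta\to0$ uniformly with four derivatives as $N\to\infty$. The convergence is uniform in $\alpha$. Let $\Omega_N$ be the convex hull of the points $u_j$ and of a simplex in the unit ball of $\R^d$ with the origin in its interior.

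\begin{lemma}\label{lm:polygon}
There are numbers $\alpha_N$, converging to the root from Lemma \ref{lm:spiral}, such that for $\alpha=\alpha_N$ and large $N$ the function $\Psi_N$ is a cycle for $\Omega_N$. Each vertex $u_j$ is used on one arc per period.
\end{lemma}

\begin{proof}
The shift of $\tau$ by $h$ acts on $u_j$ and $\Psi_N$ as the orthogonal map $(e^{i\alpha h},1,e^{i\beta h})$. So it suffices to consider the arc $|\tau|\le h/2$.

The quantity $h^{-1}\ip{u_1-u_0}{\Psi_N(h/2)}$ converges to $-\Gamma'(0)$ uniformly in $\alpha$. Hence it has a zero $\alpha_N$ converging to the simple root. On the arc, the derivatives of $\ip{u_1-u_0}{\Psi_N}$ and $\ip{u_0-u_{-1}}{\Psi_N}$ equal $h(\Gamma''(0)+o(1))>0$. Thus $u_0$ gives a larger value than $u_{\pm1}$ on the arc, except for a simple tie with $u_{\pm1}$ at $\tau=\pm h/2$.

For $|\tau|\le h/2$ the function $s\mapsto\ip{u^\delta(s)}{\Psi_N(\tau)}$ converges in $C^2$ to $\mathrm{const}-\Gamma(s)$. It is therefore strictly concave in a fixed neighbourhood of $s=0$, and outside this neighbourhood, modulo the period, it is smaller than at $s=0$. So all other $u_j$ give strictly smaller values than $u_0$. The same is true for the vertices of the simplex, because $\ip{u_0}{\Psi_N}>99$ and $|\Psi_N|<2$.
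\end{proof}

\subsection{Insertion of new vertices}

Let $\Psi_*$ be a cycle on which each vertex is used on at most one arc per period. Take distinct times $\tau_i\ne0$ in the interiors of arcs, and let $u_{(i)}$ be the control at $\tau_i$. Suppose that vectors $\ell_i$ satisfy
\begin{equation}\label{adm}
\ip{\ell_i}{\Psi_*(\tau_i)}=\ip{\ell_i}{\Psi_*'(\tau_i)}=0,\qquad\ip{\ell_i}{\Psi_*''}<0\ \text{ on the closed arc containing }\tau_i .
\end{equation}
Put $\kappa_i=-\ip{\ell_i}{\Psi_*''(\tau_i)}$ and choose $k_i$ with $\ip{k_i}{\Psi_*(\tau_i)}=1$. Given $C_i>0$ and $\gamma_i\in\R$, add to the polyhedron the points
\[
v_i=u_{(i)}+\sigma C_i\sqrt{\kappa_i/8}\,\bigl(\ell_i+\sigma^2\gamma_ik_i\bigr).
\]
We write the solutions of \eqref{log} for the new polyhedron as $\Psi=\Psi_*+\sigma^2Y$.

\begin{lemma}\label{lm:insert}
As $\sigma\to0$, the map which takes the initial jet of $Y$ to its jet after one period converges with all derivatives to the corresponding map of the following system.
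\begin{enumerate}[(i)]
\item Between the jumps, $P(D)Y=0$.
\item At a switching of $\Psi_*$, where the control jumps by $a$, the function $Y'''$ jumps by $-a\ip aY/\ip a{\Psi_*'}$.
\item At $\tau_i$, the function $Y'''$ jumps by $-C_i\ell_i\sqrt{\gamma_i+\ip{\ell_i}Y}$.
\end{enumerate}
The convergence is uniform on compact sets on which the radicands are positive. For small $\sigma$ the trajectories from such a set are regular and use the same sequence of vertices.
\end{lemma}

\begin{proof}
We first construct the solutions with a prescribed order of vertices: the old order, with a visit to $v_i$ near each $\tau_i$. At an old switching the implicit function theorem shows that the passage is analytic in $\sigma$ and in the jet of $Y$. At $\sigma=0$ it is the linear map (ii).

Near $\tau_i$ put $\tau=\tau_i+\sigma\theta$ and drop the index $i$. Let $H$ solve $P(D)H=1$ with zero $3$-jet at the origin, so that $H(s)=s^4/24+\dots$. If the control switches to $v$ at $\theta=\theta_-$, then $Y$ acquires the additional term
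\[
-\sigma^{-2}(v-u_{(i)})\,H\bigl(\sigma(\theta-\theta_-)\bigr)=O(\sigma^3).
\]
By \eqref{adm}, with or without this term, the function $\sigma^{-2}\ip{\ell+\sigma^2\gamma k}\Psi$ is analytic in $\sigma,\theta,\theta_-$ and the incoming jet of $Y$. At $\sigma=0$ it equals
\[
-\kappa\theta^2/2+\varrho,\qquad\varrho=\gamma+\ip\ell{Y(\tau_i)}>0 .
\]
Its two roots are simple. Hence the times $\theta_-$ and $\theta_+$ of switching to $v$ and back are analytic, and $\theta_+-\theta_-=\sqrt{8\varrho/\kappa}$ at $\sigma=0$. After the second switching the additional term is
\[
-\sigma^{-2}(v-u_{(i)})\bigl[H(\tau-\tau_i-\sigma\theta_-)-H(\tau-\tau_i-\sigma\theta_+)\bigr].
\]
It is analytic in $\sigma$, and at $\sigma=0$ it equals $-C\ell\sqrt\varrho\,H'(\tau-\tau_i)$. The function $H'$ solves the homogeneous equation with jet $(0,0,0,1)$, so this is the jump (iii).

It remains to check the maximum condition. We have $\Psi\to\Psi_*$ in $C^2$, so the comparison of the old vertices with each other is the same as on the cycle. Outside a neighbourhood of its arc, $u_{(i)}$ falls short of the maximum by a fixed amount, and so does $v_i$. On a small neighbourhood of this arc the function $\ip{v_i-u_{(i)}}\Psi$ is strictly concave by \eqref{adm}. It is therefore positive exactly between the two roots found above. These intervals are disjoint from each other and from the old switchings.
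\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:real}]
The map $G$ depends continuously on the parameters, so we may assume that all $c_i>0$. Then $\ell_i$ is orthogonal to $\Psi^0(\tau_i)$ and $(\Psi^0)'(\tau_i)$, and $\ip{\ell_i}{(\Psi^0)''(\tau_i)}=-5c_i<0$.

Take $\delta$ small, then $N$ large, and let $\Psi_*=\Psi_N$. Move the $\tau_i$ slightly into the interiors of arcs. Replace $\ell_i$ by its projection onto the orthogonal complement of $\Psi_N(\tau_i)$ and $\Psi_N'(\tau_i)$. The arcs are short and $\Psi_N$ is $C^2$-close to $\Psi^0$, so \eqref{adm} holds. Apply Lemma \ref{lm:insert}. As $\sigma\to0$, the rescaled projection $\pi$ tends to the linear projection along $E$, and $\lambda$ tends to $e^{-Nh}<\frac12$.

As $N\to\infty$, the jumps (ii) form Riemann sums for the linear equation
\[
P(D)Y=-\frac{\ip{(u^\delta)'}Y}{\ip{(u^\delta)'}{(\Psi^\delta)'}}\,(u^\delta)' .
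\]
So the linear maps between consecutive times $\tau_i$ converge to the flow maps of this equation. As $\delta\to0$, we have $(u^\delta)'\to126\alpha_0\mathbf e$ and $(\Psi^\delta)'\to\alpha_0\mathbf e$, and the equation tends to \eqref{limit}. In the same limits $E\to E^0$. Choosing $\delta$, $N$ and $\sigma$ in this order, we obtain the required approximation. The last assertion follows from regularity.
\end{proof}

\section{Dynamics of the limit system}\label{sec:limit}

We use impulses of two kinds: those with $b_i=0$ and those with $c_i=0$. Then the limit system splits into a system on $\C\times\R$ and a system on $\R^m$. Its Poincar\'e map is a product of maps on $E_1'$ and on $\R^{4m}$.

\subsection{Stabilization of the spiral}

\begin{lemma}\label{lm:stable}
There is a linear operator $\mathsf A$ on $E_1'\simeq\R^{10}$, independent of $q$, with four eigenvalues in $\Re\nu<0$ and six in $\Re\nu\ge4$, which has the following property. For every $q$ one can choose impulses with $b_i=0$ such that the Poincar\'e map $G_1$ on $E_1'$ has a fixed point $Y_*$ at which $dG_1$ is as close as we like to $e^{\Lambda\mathsf A}$.
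\end{lemma}

\begin{proof}
For $K\ge0$ consider the equation
\begin{equation}\label{stiff}
P(D)Y=-126\ip{\mathbf e}Y\mathbf e-K\ip{\mathbf n}Y\mathbf n
\end{equation}
on $\C\times\R$. It has the solutions \eqref{trivial} built from $\Psi^0$, with exponents $0$ and $1$. The substitution $Y=((Y_1+iY_2)e^{i\alpha_0\tau},Y_3)$ makes its coefficients constant. Put $\zeta=\nu(\nu-5)$. Then $P(\nu)=(\zeta+4)(\zeta+6)$ and $P(\nu\pm i\alpha_0)=A_0\pm iB_0$, where
\[
A_0=\zeta^2-20\zeta-126,\qquad B_0=2\alpha_0\zeta(2\nu-5),\qquad B_0^2=20\zeta^2(4\zeta+25).
\]
The characteristic polynomial is
\begin{multline*}
\begin{vmatrix}A_0+K&-B_0&-K\\ B_0&A_0+126&0\\-K&0&P+K\end{vmatrix}\\
=\zeta(\zeta+4)\Bigl[(\zeta+4)(\zeta+6)(\zeta^2+36\zeta+630)+2K(\zeta^2+11\zeta+255)\Bigr].
\end{multline*}
The factor $\zeta(\zeta+4)$ gives the exponents $0,1,4,5$. The strip $0<\Re\nu<5$ corresponds to the region $\Re\zeta<-(\Im\zeta)^2/25$. A value of $\zeta$ outside the closure of this region gives one exponent with $\Re\nu<0$ and one with $\Re\nu>5$.

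For $K=0$ the roots of the bracket are $-4$, $-6$ and $-18\pm i\sqrt{306}$. They all lie in the region. Hence the monodromy of \eqref{limit} modulo $E^0$ has no eigenvalue $1$.

As $K\to\infty$, two roots of the bracket tend to $(-11\pm i\sqrt{899})/2$. They lie outside the closed region, since $899/100>11/2$. The other two roots have bounded real parts and unbounded imaginary parts, so they lie outside it as well. Fix a large $K$, and let $\mathsf A$ be the operator of \eqref{stiff} in the rotating frame, taken modulo $E^0$.

Take equally spaced times $\tau_i$ with a small step $h'$. First add to \eqref{limit} the constant jumps $-2Kh'\mathbf n(\tau_i)$. The resulting Poincar\'e map is affine, and its linear part has no eigenvalue $1$. So it has a fixed point $Y_*$. Let $Y_*(\tau)$ be the corresponding solution, and put
\[
\ell_i=\mathbf n(\tau_i),\qquad C_i=2Kh',\qquad\gamma_i=1-\ip{\mathbf n(\tau_i)}{Y_*(\tau_i)} .
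\]
All radicands equal $1$ on $Y_*(\tau)$, so this function solves the system with the impulses \eqref{impulse}. The variational equation along it has the jumps $-Kh'\ip{\mathbf n}Y\mathbf n$. As $h'\to0$ its monodromy tends to that of \eqref{stiff}.
\end{proof}

\subsection{A Lie algebra of polynomial vector fields}

Identify $\R^{2d-6}$ with $\C^m$, keeping the real scalar product. Let $\mathcal U$ be the span of the polynomials $\ip e\xi^j$, where $j=1,2,3$ and $e=be^{i\theta}$ with $b\in\R^m$, $\theta\in\R$. Put
\[
c=-\frac{4\pi}{\alpha_0P'(i\alpha_0)},\qquad\text{where }\ P'(i\alpha_0)=100+50\sqrt5\,i .
\]
We only need that $c$ is neither real nor purely imaginary.

\begin{lemma}\label{lm:lie}
The vector fields $c\nabla U$, $U\in\mathcal U$, generate the Lie algebra of all real polynomial vector fields on $\C^m$. Consequently, every orientation preserving embedding $F$ of $\B$ is a $C^r$ limit of time-one maps of equations
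\begin{equation}\label{avg}
d\xi/ds=c\nabla U_s(\xi),\qquad0\le s\le1,
\end{equation}
with piecewise constant $U_s\in\mathcal U$.
\end{lemma}

\begin{proof}
Let $\mathfrak g$ be the generated algebra. It contains the fields $ce\ip e\xi^{j-1}$, and in particular all constant fields. For the linear fields $T_e=ce\ip e\cdot$ the matrix commutator is
\[
[T_e,T_{e'}]=\ip e{ce'}\,ce\ip{e'}\cdot-\ip{e'}{ce}\,ce'\ip e\cdot .
\]
Take $e=be^{i\theta}$ and $e'=b'e^{i\theta'}$ with $\ip b{b'}\ne0$ and $\theta-\theta'=\pi/2-\arg c$. Then $\ip{e'}{ce}=0$, while $\ip e{ce'}=|c|\ip b{b'}\sin(2\arg c)\ne0$. So $ce\ip{e'}\cdot\in\mathfrak g$.

On $\C^m=\R^m\otimes\R^2$ this operator is the tensor product of $b\ip{b'}\cdot$ and a nonzero nilpotent $2\times2$ matrix. As $b,b',\theta$ vary, these products span $\mathfrak{gl}_m\otimes\mathfrak{sl}_2$. The commutators $[X\otimes S,X'\otimes S]$ with $S^2=1$ add $\mathfrak{sl}_m\otimes1$. Finally, $\operatorname{tr}T_e=|e|^2\Re c\ne0$. Thus $\mathfrak g$ contains all linear fields.

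It follows that the homogeneous fields of degree $j$ in $\mathfrak g$ form a subspace invariant under $GL^+(2m,\R)$. Suppose it contains a field $v\,l(\xi)^j$, where $l$ is a linear form and $l(v)\ne0$. Then it contains such fields for an open set of pairs $(v,l)$, and hence it contains all fields of degree $j$. For $j=2$ a suitable field is $ce\ip e\xi^2$. For $j\ge3$ we use, in real coordinates $x,y,\dots$, the identities
\[
x^3\partial_x=[x^2\partial_y,xy\partial_x]+2[x^2\partial_x,xy\partial_y],\qquad
(j-2)\,x^{j+1}\partial_x=[x^2\partial_x,x^j\partial_x].
\]
This proves the first assertion.

The embedding $F$ is isotopic to the inclusion, so it is the time-one map of a time-dependent vector field. Approximate this field by one that is polynomial in $\xi$ and piecewise constant in time. By the product formulas for sums and commutators, the flow of each element of $\mathfrak g$ is a $C^r$ limit, on compact sets where it is defined, of compositions of flows of generators. Since $\mathcal U$ is a linear space, such a composition is a time-one map of \eqref{avg}.
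\end{proof}

\subsection{Averaging}

\begin{lemma}\label{lm:avg}
Let $F,r,\varepsilon$ be as in Theorem \ref{thm:univ}. For all large $q$ there are a disc $S_2\subset\R^{4m}$, which is a $C^{r+1}$ graph over $\B$, and a smooth embedding $G_2$ of a neighbourhood of $S_2$ into $\R^{4m}$, with the following properties.
\begin{enumerate}[(i)]
\item $G_2(S_2)\subset\Int S_2$, and the induced map $\tilde F$ of $\B$ is $\varepsilon$-close to $F$ in $C^r$.
\item The differential of $G_2$ expands the normal bundle of $S_2$ by at least $e^{4\Lambda}$.
\item Near $S_2$ the map $G_2$ is a $C^{r+1}$ limit of Poincar\'e maps of limit systems on $\R^m$ with $c_i=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lm:lie} choose $U_s$ such that the time-one map of \eqref{avg} is close to $F$. Choose $R$ such that the trajectories from $\B$ stay in $|\xi|\le R-1$. We can write
\[
U_s(\xi)=\frac1{2\pi}\int_0^{2\pi}k\bigl(s,\theta,\Re(\xi e^{i\theta})\bigr)\,d\theta .
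\]
Here $k(s,\theta,w)$ is a polynomial of degree at most $3$ in $w\in\R^m$, whose coefficients are piecewise constant in $s$ and continuous and periodic in $\theta$. Indeed, such averages form a finite-dimensional space, and concentrating the coefficients at one value of $\theta$ shows that this space contains the generators of $\mathcal U$.

\smallskip
{\it Available potentials.} On the ball $|w|\le R$, let $\mathcal V$ be the closure in $C^{r+3}$ of the convex cone generated by all constants and by the functions $(\gamma+\ip bw)^{3/2}$ with $\gamma>R|b|$. It contains every linear function, because
\[
\tfrac2{3\vartheta}\bigl[(1+\vartheta\ip bw)^{3/2}-1\bigr]\to\ip bw\quad\text{as }\vartheta\to+0 .
\]
Hence, for small $\vartheta$ of either sign, it contains
\[
V_{b,\vartheta}=\tfrac8{3\vartheta^2}\Bigl[(1+\vartheta\ip bw)^{3/2}-1-\tfrac32\vartheta\ip bw\Bigr]=\ip bw^2-\tfrac\vartheta6\ip bw^3+O(\vartheta^2).
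\]
Letting $\vartheta\to0$, we see that it contains every nonnegative quadratic form. We put $V_{b,0}=\ip bw^2$.

Write the cubic part of $k$ as $k_{\rm cub}=\sum_jk_j(s,\theta)\ip{b_j}w^3$ with finitely many fixed vectors $b_j$. Fix $\rho>0$ with $\rho\sum_j\ip{b_j}w^2\le|w|^2$. Put $s=\tau/\Lambda$, $\theta=\alpha_0\tau$, $\vartheta_j=-6k_j/(\rho q)$, and
\[
V(\tau,w)=63|w|^2+\frac{k-k_{\rm cub}}q+\rho\sum_j\bigl(V_{b_j,\vartheta_j}-\ip{b_j}w^2\bigr).
\]
For large $q$ we have $V(\tau,\cdot)\in\mathcal V$ and $V=63|w|^2+k/q+O(q^{-2})$, with all derivatives in $w$.

Let $G_2$ be the time-$\Lambda$ map of the equation
\begin{equation}\label{weq}
P(D)w=-\nabla V(\tau,w).
\end{equation}
Replace its right-hand side by jumps of $w'''$ forming a Riemann sum. Approximate each potential by a finite sum of generators of $\mathcal V$, and assign distinct nearby times to the terms. The gradient of a generator is an impulse \eqref{impulse} with $c_i=0$. This proves (iii) near every compact set of jets whose solutions stay in $|w|<R$.

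\smallskip
{\it The invariant disc.} We have $P(\nu)+126=(\nu^2+5)((\nu-5)^2+5)$. Put $f=126w-\nabla V=O(1/q)$. In coordinates $(\xi,\chi)\in\C^m\times\C^m$ adapted to the roots, $w=\Re(\xi e^{i\alpha_0\tau}+\chi)$, and \eqref{weq} reads
\[
\xi'=\frac{2e^{-i\alpha_0\tau}f}{P'(i\alpha_0)},\qquad\chi'=(5+i\alpha_0)\chi+\frac{2f}{P'(5+i\alpha_0)} .
\]
Cut $f$ off outside $|w|\le R-\frac12$ and extend it $\Lambda$-periodically in $\tau$. The nonlinearity is $O(1/q)$ in $C^{r+2}$, and the spectral gap equals $5$. By the centre manifold theorem there is an invariant graph $\chi=\chi(\tau,\xi)$, which is $\Lambda$-periodic and is $O(1/q)$ in $C^{r+1}$ with respect to $\xi$. Its normal bundle is expanded at the rate $5+O(1/q)$. This gives (ii).

On the graph, in the time $s=\tau/\Lambda$,
\[
\frac{d\xi}{ds}=c\,e^{-i\theta}\,\nabla_wk\bigl(s,\theta,\Re(\xi e^{i\theta})\bigr)+O(1/q),\qquad\theta=2\pi qs .
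\]
The average of the main term over $\theta$ is $c\nabla U_s(\xi)$. Apply the averaging theorem to this equation and to its variational equations up to order $r$. As $q\to\infty$, the solutions from $\B$ converge in $C^r$ to those of \eqref{avg}. In particular they stay in the region where $f$ was not changed. So (i) holds for the graph $S_2$ of $\chi(0,\cdot)$ over $\B$.
\end{proof}

\subsection{Conclusion of the proof of the theorem on universality}

We use the persistence theorem for normally expanded manifolds \cite{Fenichel,HPS} in the following form. Let $G$ be a $C^r$ embedding defined near a compact $C^r$ submanifold $S$ with boundary or corners, and let $G(S)\subset\Int S$. Suppose that $dG$ expands the normal bundle by a factor larger than $\max(1,\|dG|_{TS}\|)^r$. Then every map $C^r$-close to $G$ has a submanifold $C^r$-close to $S$ with the same properties. It consists of the points of a tubular neighbourhood of $S$ whose forward orbits remain in this neighbourhood.

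\begin{proof}[Proof of Theorem \ref{thm:univ}]
Take $q$ large. Take $G_1$ from Lemma \ref{lm:stable} and $G_2$ from Lemma \ref{lm:avg}, with an accuracy much smaller than $\varepsilon$. The differential of $G_1$ at $Y_*$ has a four-dimensional stable subspace, on which its norm tends to zero as $q\to\infty$. It expands the quotient by at least $e^{3\Lambda}$. Let $S_1$ be a small disc in the stable manifold of $Y_*$. After a linear rescaling of $S_1$ to $\D$, the restriction of $G_1$ is a contraction with arbitrarily small $C^r$ norm.

Put $G=G_2\times G_1$ and $S=S_2\times S_1\simeq\B\times\D$. The norm of $dG|_{TS}$ is bounded independently of $q$, and the normal expansion tends to infinity with $q$. So for large $q$ the persistence theorem applies. Fix such a $q$.

By Lemma \ref{lm:avg}(iii) and Proposition \ref{prop:real}, there are open sets of polyhedra whose rescaled Poincar\'e maps are arbitrarily $C^r$-close to $G$ near $S$. For these polyhedra we obtain a disc $S_\Omega\subset\mathcal S$ which $\Phi$ maps into its interior. The restriction of $\Phi$ to $S_\Omega$ is arbitrarily close to $G|_S$. Let $\iota$ be the parametrization of $S_\Omega$ by $\B\times\D$. This proves (II).

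A trajectory from $S_\Omega$ returns infinitely many times, and each return reduces the scale by a factor less than $\frac12$. So it reaches the origin in finite time, and (I) follows from Lemma \ref{lm:convex}.

The section is transversal to the flow and the scalings. Hence $(\mu,t,z)\mapsto g(\mu)Z(t,z)$ is an immersion of a manifold of dimension $2d$. By Lemma \ref{lm:convex} the projection to the state space is injective on its image. Now (III) follows from the invariance of domain.
\end{proof}

\begin{corollary}\label{cor:attr}
If $F$ has a hyperbolic attractor, then $\mathcal O$ can be chosen so that $\Phi$ has a hyperbolic attractor topologically conjugate to it. Every hyperbolic attractor of a smooth diffeomorphism of a closed manifold occurs in this way for some $d$.
\end{corollary}

\begin{proof}
Hyperbolic attractors are structurally stable \cite{Katok}. So the attractor passes from $F$ to $\tilde F$, and then to $G|_S$, which is the product of $\tilde F$ and a contracting embedding. The polyhedra are chosen after $G$, so it also passes to $\Phi$.

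For the second assertion, embed the manifold in $\Int\B$ with $d$ large. Any two embeddings are then isotopic, so the diffeomorphism extends to an orientation preserving diffeomorphism of $\B$. Compose the extension with a strong normal contraction near the manifold and with a contraction near $\partial\B$.
\end{proof}

\section{Strange attractors in nonlinear mechanical problems}\label{sec:mech}

\subsection{Formulation of the theorem on typicalness}

Consider the problem
\begin{equation}\label{mech}
J=\int_0^\infty L(x)\,dt\to\inf,\qquad\ddot x=A(x,\dot x)+B(x)u,\qquad x\in\R^d,\ \ u\in\Omega,
\end{equation}
with a given initial state. The data are smooth, $L\ge0$, $L(0)=0$, the Hessian $L''(0)$ is positive definite, and $B(0)$ is invertible. We call
\[
\Omega_0=L''(0)^{1/2}\bigl(A(0,0)+B(0)\Omega\bigr)
\]
the {\it principal polyhedron}. The condition that $\Omega_0$ lies in a given open set is an open condition on such problems.

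For a bang-bang control with switching times $t_1<t_2<\dots$ put
\[
\vartheta_j=\frac{t_{j+2}-t_{j+1}}{t_{j+1}-t_j},\qquad\Theta_n=(\vartheta_{nM+1},\dots,\vartheta_{nM+M})\in\R^M .
\]
For asymptotically self-similar chattering the sequence $\vartheta_j$ is asymptotically periodic.

\begin{thm}\label{thm:mech}
For every $d\ge5$ there are an integer $M$ and a nonempty open set $\mathcal O$ of polyhedra in $\R^d$ with the following property. For every problem \eqref{mech} with $\Omega_0\in\mathcal O$ there is an open set $W$ of initial states, with the origin in its closure, such that:
\begin{enumerate}[(I)]
\item For each state in $W$ there is a unique optimal trajectory. It is bang-bang until it reaches the origin, which happens in finite time after infinitely many switchings.
\item There is a stationary process $(\Theta_n^*)$, depending only on $\Omega_0$, such that for Lebesgue almost every state in $W$, every $l\ge0$ and every continuous function $f$,
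\[
\lim_{n\to\infty}\frac1n\sum_{i=0}^{n-1}f(\Theta_i,\dots,\Theta_{i+l})=\mathbb E\,f(\Theta_0^*,\dots,\Theta_l^*).
\]
\item This process is isomorphic to a Bernoulli shift of positive entropy. The shift on its support is topologically conjugate to a Plykin attractor.
\end{enumerate}
\end{thm}

Let $F$ be the product of a strong linear contraction and an orientation preserving embedding of a disc into its interior which has a topologically mixing Plykin attractor \cite[\S17.2]{Katok}. Take $\mathcal O$ and $M$ from Theorem \ref{thm:univ} and Corollary \ref{cor:attr}, with $r=3$. Denote the attractor of $\Phi$ by $\mathcal A$.

After a linear change of $x$ and an affine change of $u$ we may assume that $L''(0)=B(0)=1$, $A(0,0)=0$ and $\Omega=\Omega_0$.

\subsection{Blowup of the singularity}

The Maximum Principle for \eqref{mech} gives
\begin{gather*}
\dot x=y,\qquad\dot y=A+Bu,\qquad\dot\phi=\nabla L-\bigl(\partial_x(A+Bu)\bigr)^T\psi,\\
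\dot\psi=-\phi-(\partial_yA)^T\psi,\qquad\ip\psi{B(x)u}\to\max .
\end{gather*}
Substitute $Z=g(\mu)\hat Z$ and $t=\mu\hat t$, and drop the hats. The system becomes
\begin{gather*}
\dot x=y,\qquad\dot y=A+Bu,\qquad\dot\phi=\mu^{-2}\nabla L-\mu^2\bigl(\partial_x(A+Bu)\bigr)^T\psi,\\
\dot\psi=-\phi-\mu(\partial_yA)^T\psi,\qquad\ip\psi{Bu}\to\max,
\end{gather*}
where the data and their derivatives are evaluated at $(\mu^2x,\mu y)$. It depends smoothly on $\mu$, also for $\mu\le0$, and at $\mu=0$ it coincides with \eqref{pmp}. By regularity we obtain a smooth return map
\[
\widehat\Phi(\mu,Z)=\bigl(\mu\lambda(\mu,Z),\,\Phi(\mu,Z)\bigr)
\]
for small $|\mu|$ and $Z\in\mathcal S$ near $S_\Omega$. For $\mu>0$ it records the passage of an extremal from $g(\mu)Z$ to $g(\mu\lambda)\Phi(\mu,Z)$.

Rescale $|\mu|\le\mu_0$ to the interval $[-1,1]$ and let $\mu_0\to0$. Then $\widehat\Phi$ converges to the map $(\mu,Z)\mapsto(\mu\lambda(Z),\Phi(Z))$. For this map the manifold $[-1,1]\times S_\Omega$ satisfies the hypotheses of the persistence theorem, if $\mu$ is given a small weight in the metric. So for small $\mu_0$ there is a $C^3$ manifold $\widehat S$ of dimension $2d-1$ which $\widehat\Phi$ maps into its interior, and $\widehat S\cap\{\mu=0\}=S_\Omega$. Since $\lambda<\frac12$, the set $\{0\}\times\mathcal A$ is a hyperbolic attractor in $\widehat S$. Each point of $\widehat S$ with $\mu>0$ gives an extremal that reaches the origin of $\mathcal M$ at a time $T=O(\mu)$. We continue it by zero.

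\subsection{Optimality of the extremals}

\begin{lemma}\label{lm:opt}
For small $\mu>0$, each of these extremals gives the unique solution of \eqref{mech}.
\end{lemma}

\begin{proof}
Let $\Delta_n$ be the time interval of the $n$-th return and $\rho_n$ the scale at its beginning. Then $\rho_0=\mu$ and $\rho_{n+1}\le\rho_n/2$. On $\Delta_n$ we have $|\psi|\le C\rho_n^4$. Here and below the constants do not depend on $n$ or on the point of $\widehat S$.

Let $\Sigma_n$ be the set of the $M$ switching times in $\Delta_n$. By regularity and compactness,
\begin{equation}\label{gap}
\ip\psi{B(x)(u(t)-v)}\ge c\,\rho_n^3\,\dist(t,\Sigma_n)\,|u(t)-v|\qquad(t\in\Delta_n)
\end{equation}
for every vertex $v$. By convexity the same holds for all $v\in\Omega$.

Let $(\tilde x,\tilde y,\tilde u)$ be a competitor with the same initial state. Put
\[
k_n=\int_{\Delta_n}|\tilde u-u|\,dt,\qquad \omega=|\tilde x-x|+|\tilde y-y| .
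\]
Since $\tilde u-u$ is bounded, at most half of the integral $k_n$ comes from the $ck_n$-neighbourhood of $\Sigma_n$. So \eqref{gap} yields
\begin{equation}\label{growth}
\int_0^T\ip\psi{B(x)(u-\tilde u)}\,dt\ge c\sum_n\rho_n^3k_n^2 .
\end{equation}

On $[0,T]$ the competitor stays near the origin, where $L$ is convex. By Gronwall's inequality, $\omega\le C\sum_{j\le n}k_j$ on $\Delta_n$. The function $\ip\phi{\tilde x-x}+\ip\psi{\tilde y-y}$ vanishes at $t=0$ and at $t=T$. Integrating its derivative and using Taylor's formula, we get
\[
\int_0^T\ip{\nabla L(x)}{\tilde x-x}\,dt\ge\int_0^T\ip\psi{B(x)(u-\tilde u)}\,dt-C\int_0^T|\psi|\bigl(\omega^2+\omega|\tilde u-u|\bigr)dt .
\]
By the Cauchy--Schwarz inequality and the geometric decay of $\rho_n$, the last integral is at most
\[
C\sum_n\rho_n^4\Bigl(\sum_{j\le n}k_j\Bigr)^2\le C\sum_n\rho_n^2\sum_{j\le n}\rho_j^2k_j^2\le C\sum_j\rho_j^4k_j^2 .
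\]
Combining this with \eqref{growth} and the convexity of $L$, we obtain
\[
J(\tilde x)-J(x)\ge(c-C\mu)\sum_n\rho_n^3k_n^2+\int_T^\infty L(\tilde x)\,dt .
\]
For small $\mu$ the right-hand side is nonnegative. It vanishes only if $\tilde u=u$ on $[0,T]$ and $L(\tilde x)\equiv0$ afterwards. The origin is an isolated zero of $L$, so in that case $\tilde x\equiv x$.
\end{proof}

\subsection{Conclusion of the proof of the theorem on typicalness}

We use the theorem of Sinai, Ruelle and Bowen \cite{Bowen,Ruelle}. A topologically mixing hyperbolic attractor of a $C^2$ diffeomorphism, other than a point, carries an invariant measure $\mathfrak m$ of full support which is Bernoulli and has positive entropy. The orbit of Lebesgue almost every point of the basin is equidistributed with respect to $\mathfrak m$.

\begin{proof}[Proof of Theorem \ref{thm:mech}]
Take the points of $\Int\widehat S$ with small $\mu>0$ that lie in the basin of $\{0\}\times\mathcal A$. Follow their extremals for the times $0<t<\mu t_0$, where $t_0$ is small enough that no switching occurs. We obtain an immersed $C^1$ manifold of dimension $2d$ in $\mathcal M$. Let $W$ be its projection to the state space.

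A tail of a unique optimal trajectory is again uniquely optimal, so Lemma \ref{lm:opt} gives (I). If two points of the manifold have the same state, their trajectories and controls therefore coincide. Their adjoint variables solve the same linear equation and vanish at the arrival time, so they coincide too. By the invariance of domain, $W$ is open. Its closure contains the origin, because $\mu$ can be arbitrarily small.

The ratios of durations do not change under scaling. Hence $\Theta_n=\Theta(\widehat\Phi^n(\mu,Z))$ for a continuous function $\Theta$ on $\widehat S$. Apply the theorem of Sinai, Ruelle and Bowen to $\widehat\Phi$ on $\widehat S$. A $C^1$ map between manifolds of the same dimension takes null sets to null sets. So (II) holds with $\Theta_n^*=\Theta\circ\Phi^n$ on $(\mathcal A,\mathfrak m)$. The attractor lies in $\{\mu=0\}$, and $\mathfrak m$ is the corresponding measure of $\Phi$ on $S_\Omega$. Hence the process depends only on $\Omega_0$.

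For $z\in\mathcal A$, the sequence $\Theta(\Phi^nz)$, $n\ge0$, determines the control after the first switching up to a change of the time scale, since the order of the vertices is fixed. Integrating \eqref{pmp} backwards from the origin, we recover the trajectory up to scaling. This determines $\Phi(z)$, and hence $z$. So the map $z\mapsto(\Theta(\Phi^nz))_{n\in\Z}$ is a homeomorphism of $\mathcal A$ onto the support of the process, and it conjugates $\Phi$ to the shift. This proves (III).
\end{proof}

\section{Chaos in the order of the vertices}\label{sec:words}

So far the order of the vertices has been periodic, and the chaos has been in the switching times. The horseshoe of \cite{ZLH} is visible in the order of the vertices. We now obtain this kind of chaos for almost all states in an open set.

\begin{thm}\label{thm:words}
For every $d\ge5$ there are a polyhedron $\Omega$ with two distinguished vertices $v^\pm$, an integer $n$, and a nonempty open set $W$ of initial states of problem \eqref{model} with the following properties. For an optimal trajectory from $W$, and for each of its returns with numbers $n,2n,3n,\dots$, write $+$ or $-$ according to which of $v^\pm$ the control visits, and write $0$ if it visits neither.
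\begin{enumerate}[(I)]
\item Every infinite sequence of signs is written by some state in $W$.
\item For almost every state in $W$, every finite word in $+$ and $-$ occurs with positive lower frequency.
\end{enumerate}
\end{thm}

\begin{proof}
We modify the polyhedron of Theorem \ref{thm:mech}. Take two points of the attractor of $G$. The corresponding solutions have the same component in $\C\times\R$, and their components in $\R^m$ differ at some time $\tau$, say by $\Delta w\ne0$. Choose the switching $u_j\to u_{j+1}$ of the polygon nearest to $\tau$. Consider the two corresponding points of $\mathcal A$. At this switching their values of $\Psi$ are close to $\Psi^0(\tau)$ and differ by $\sigma^2((0,0,\Delta w)+o(1))$. So they are not proportional. Hence there is a vector $b$ such that $\ip b\psi$ has opposite signs for the two points at this switching.

Put $a=u_{j+1}-u_j$ and, for small $\epsilon>0$, add to the polyhedron the points
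\[
v^\pm=\tfrac12(u_j+u_{j+1})\pm\epsilon b .
\]
They can be maximizers only near the chosen switching. There the four points $u_j,v^\pm,u_{j+1}$ form a parallelogram. So the control makes two jumps $a_\pm=a/2\pm\epsilon b$, each at the time when $\ip{a_\pm}\psi$ changes sign.

Let $\psi_0$ be the polynomial that equals $\psi$ before these jumps, and let $t_\pm$ be the simple zeros of $\ip{a_\pm}{\psi_0}$ near the switching. The first jump occurs at $\min t_\pm$. It adds a multiple of $(t-\min t_\pm)^4$ to $\psi$. So the time of the second jump differs from $\max t_\pm$ by an analytic multiple of $(t_+-t_-)^4$. After both jumps,
\[
\psi=\psi_0-\sum_\pm a_\pm\frac{(t-t_\pm)^4}{24}+\max(t_--t_+,0)^4\,Q_1+\max(t_+-t_-,0)^4\,Q_2 ,
\]
where $Q_1,Q_2$ are polynomials in $t$ that depend analytically on $\psi_0$ and $\epsilon$. Thus the Poincar\'e map is of class $C^3$ jointly in the point and in $\epsilon$, and at $\epsilon=0$ it is the old map.

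For small $\epsilon$ the disc $S_\Omega$ and the attractor $\mathcal A$ therefore persist. The trajectories from the disc are optimal by Lemma \ref{lm:convex}. Let $W$ be the open set of states obtained from the basin of the attractor as in Theorem \ref{thm:univ}(III).

The control visits $v^\pm$ if $\pm\ip b{\psi_0}>0$ at the zero of $\ip a{\psi_0}$. These conditions define two disjoint open subsets $V_\pm$ of the disc, and both meet the attractor. The attractor is topologically mixing, so it has the specification property \cite[\S18.3]{Katok}. Hence there is $n$ such that every sequence of visits to $V_+$ and $V_-$ is realized by an orbit of $\Phi^n$ in the attractor. This gives (I). Each finite word corresponds to an open set which meets the attractor, and so has positive measure $\mathfrak m$. The theorem of Sinai, Ruelle and Bowen, applied to $\Phi^n$, gives (II).
\end{proof}

\begin{remark}
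The polyhedra constructed here have many vertices, and the open sets of states are not claimed to have full measure. The typicalness in Theorem \ref{thm:mech} refers to the class of problems \eqref{mech}. We do not know whether strange attractors occur for $d\le4$, or when $\Omega$ is a simplex or a cube. We also do not know whether there is a polyhedron for which almost every optimal trajectory is chaotic.
\end{remark}

\end{document}
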